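\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf\Large #1}\medskip}
\newcommand{\subs}[1]{\bigskip\noindent{\bf\large #1}\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{The Stable Classification of Negatively Curved Manifolds and Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Up to deformation and multiplication by discs, a bundle of compact negatively curved manifolds with convex boundary is determined by its fiber homotopy type and its stable vertical tangent bundle. It follows that a negatively curved bundle with closed $n$-dimensional fibers over a simply connected finite complex becomes topologically trivial after multiplication by the $2n$-disc.
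\end{abstract}

\sect{Section 0. Introduction.}

Let $M$ be a closed manifold admitting negatively curved metrics, and let $\mathcal T^{<0}(M)$ be the space of these metrics modulo scaling and diffeomorphisms homotopic to the identity. Farrell and Ontaneda showed in \cite{FO2} that, over simply connected bases, this Teichm\"uller space classifies {\it negatively curved bundles}: smooth $M$-bundles with a continuously varying negatively curved metric on the fibers. The known results about this classification problem mostly show how complicated it is. The space $\mathcal T^{<0}(M)$ can be disconnected \cite{FO2}, and its higher homotopy groups can contain nontrivial elements of finite order \cite{FO1} and of infinite order \cite{BFJ3}. Even the diffeomorphism type of $M$ is not determined by $\pi_1M$ \cite{FJ}.

In the direction of rigidity, Farrell and Ontaneda conjectured that every negatively curved bundle over a simply connected finite complex is topologically trivial (Conjecture 1.1 in \cite{FG}). Farrell and Gogolev \cite{FG} proved this for the associated bundle of unit tangent vectors. They also noted that the conjecture can be verified in some cases when the base is a sphere of dimension much smaller than $\dim M$. Bustamante, Farrell and Jiang proved topological rigidity of the vertical tangent bundle \cite{BFJ1}, and showed that negatively curved bundles over spheres have finite order, as smooth bundles, in the Igusa stable range \cite{BFJ2}.

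Here we solve the classification problem stably, that is, allowing multiplication by discs, with no restriction on the dimension of the base. The stable form of the conjecture is a consequence.

Stabilization creates boundary, so we use the following class. A {\it convex manifold} is a compact connected Riemannian manifold of dimension at least 2, with negative sectional curvature, whose boundary is empty or strictly convex. Fix a finite connected simplicial complex $B$. A {\it convex bundle} $E\to B$ is a smooth bundle whose fibers are convex manifolds, with metrics varying continuously in the $C^\infty$ topology. We write $TE$ for its vertical tangent bundle. Following \cite{FO2}, two convex bundles are {\it equivalent}, $E_0\sim E_1$, if they are fiberwise isometric to the two ends of a convex bundle over $B\times[0,1]$. In other words, they are isomorphic as smooth bundles, and under the isomorphism their metrics are joined by a path of fiberwise convex metrics.

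Let $\xi$ be a vector bundle of positive rank over $E$. A {\it $\xi$-thickening} of $E$ is a convex bundle whose interior contains $E$, fiberwise isometrically and totally geodesically, with normal bundle $\xi$, and such that the inclusion is a homotopy equivalence on each fiber. Thickenings exist and are unique up to equivalence (Lemma 1.2). We denote them by $E(\xi)$, and write $E\times\D^k$ when $\xi$ is trivial of rank $k$. If $E$ has closed fibers, then the smooth bundle underlying $E(\xi)$ is the disc bundle of $\xi$.

Fix a convex bundle $E_0$. A {\it marked} convex bundle is a convex bundle $E$, of any fiber dimension, together with a fiber homotopy equivalence $f:E_0\to E$. Marked bundles $E,E'$ are {\it stably equivalent} if $E\times\D^j\sim E'\times\D^k$ for some $j,k$, by an equivalence that respects the markings up to fiber homotopy.

\head{Main Theorem.} {\it The assignment $(E,f)\mapsto f^*TE$ is a bijection from the set of stable equivalence classes of marked convex bundles to the set $\widetilde{KO}(E_0)$ of stable classes of vector bundles over $E_0$. More precisely, if $\nu$ has positive rank and $TE_0\oplus\nu$ is trivial of rank $k$, then there is an equivalence of marked bundles}
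$$E\times\D^k\ \sim\ E_0(f^*TE\oplus\nu).$$

\head{Remarks.}

\noindent{\bf 1.} For $E_0=B\times M$ we have $\widetilde{KO}(E_0)=[B,\mathrm{Map}(M,BO)]$. So in the stable theory the role of $\mathcal T^{<0}(M)$ is played by $\mathrm{Map}(M,BO)$. In this case one can take $k=2\dim M$, whatever $B$ is.

\noindent{\bf 2.} The statement resembles Mazur's theorem \cite{Ma} that tangentially homotopy equivalent closed manifolds become diffeomorphic after multiplication by $\R^k$. With closed discs, the analogous statement for smooth bundles without metrics is false: Whitehead torsion and higher torsion obstruct it, already when the fiber is a disc \cite{I}.

\head{Corollary 1.} {\it Let $f:M_0\to M_1$ be a homotopy equivalence of closed negatively curved $n$-manifolds. There is an equivalence $M_0\times\D^k\sim M_1\times\D^k$ in the homotopy class of $f$, for some $k$, if and only if $f^*TM_1$ is stably isomorphic to $TM_0$. If $f^*TM_1\cong TM_0$, one can take $k=2n$.}\medskip

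Homotopy spheres are stably parallelizable \cite{KM}. So the exotic negatively curved manifolds $M\#\Sigma$ of \cite{FJ} can be stably deformed, through negatively curved metrics, to the hyperbolic manifold $M$.

The main result of \cite{FO2} is that forgetting the metrics is not injective on equivalence classes of negatively curved bundles. Stably it is injective.

\head{Corollary 2.} {\it Convex bundles that are isomorphic as smooth bundles are stably equivalent. If $g_b$, $b\in B$, is a continuous family of negatively curved metrics on a closed $n$-manifold $M$, and $g$ is any negatively curved metric on $M$, then $(B\times M,g_b)\times\D^{2n}\sim(B\times M,g)\times\D^{2n}$.}

\head{Corollary 3.} {\it Fiber homotopy equivalent negatively curved bundles with closed fibers become topologically isomorphic after multiplication by a disc. If $E\to B$ has closed $n$-dimensional fibers and is fiber homotopically trivial, for instance if $B$ is simply connected, then $E\times\D^{2n}\to B$ is topologically trivial.}\medskip

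We make no claim about the conjecture of Farrell and Ontaneda without the disc factor.

\head{Questions.}\\
{\bf 1.} Can $2n$ be replaced in the Corollaries by a number independent of $n$?\\
{\bf 2.} Does the Main Theorem hold for nonpositive curvature?\medskip

We now describe the proof for two closed manifolds with fundamental group $\Gamma$ and universal covers $(Y_0,g_0)$, $(Y_1,g_1)$. The manifold $(Y_0\times Y_1)/\Gamma$ is a vector bundle over each of them; this is used for topological purposes in \cite{FW} and \cite{BFJ1}. The metrics $(1-t)g_0+tg_1$ collapse to one manifold as $t\to0$ and to the other as $t\to1$. There are two difficulties. These metrics have flat planes, and in general they have no compact convex core.

We repair the second defect by one conformal factor that works for all $t$. It is convex in each variable separately, and fails to be jointly convex only in a controlled way. It is built from products of half-spaces, in analogy with the quadrants that define Guirardel's core in a product of trees \cite{G}. A small perturbation then removes the remaining flat planes.

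Section 1 treats thickenings and constructs the conformal factor. Section 2 contains the proofs of the Main Theorem and the Corollaries.

\sect{Section 1. Preliminaries.}

All geometric constructions are fiberwise. An object on a bundle is called smooth if it is smooth on each fiber and varies continuously with $b\in B$ in the $C^\infty$ topology. The letters $c,C$ denote positive constants independent of $b$, which may change from line to line, and $-\kappa<0$ is an upper curvature bound for the given negatively curved metrics. We use freely that compact regular sublevel sets of smooth functions form smooth bundles. Every equivalence constructed below respects the evident markings.

\subs{A. Convex Domains.}

Let $K(\sigma)$ be the sectional curvature of a plane $\sigma$ for a metric $g$, and $\tilde K(\sigma)$ that for $e^{2F}g$. The formula for a conformal change gives
\begin{equation}\label{conf}
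e^{2F}\tilde K(\sigma)=K(\sigma)-\tr_\sigma\Hess F-\big|dF|_{\sigma^\perp}\big|^2\ \le\ K(\sigma)-\tr_\sigma\Hess F.
\end{equation}
A regular sublevel set of a function $\Psi$ has strictly convex boundary for $e^{2F}g$ if and only if
\begin{equation}\label{bdry}
\Hess\Psi(e,e)+\langle\nabla F,\nabla\Psi\rangle\,|e|^2>0
\end{equation}
for all $e\ne0$ tangent to that boundary. Here Hessians, traces, gradients and norms are those of $g$.

Given an orthogonal splitting of a Euclidean space into two summands, every plane has an orthonormal basis $(u_1,v_1),(u_2,v_2)$ with $u_1\perp u_2$ and $v_1\perp v_2$. To find it, diagonalize on the plane the squared norm of the first projection. We call such a basis {\it adapted}.

Put $\theta(s)=s^2e^{1-1/s}$ for $s>0$ and $\theta(s)=0$ for $s\le0$. Then $\theta$ is smooth, $\theta(1)=1$, $\theta(s)\le3s^2$, and $\theta(s)\ge s^2$ for $s\ge1$. For $s>0$, direct calculation gives
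\begin{equation}\label{theta}
0<\theta''<6,\qquad (\theta')^2\le2\theta\theta'',\qquad s\theta'\ge2\theta,\qquad s^2\theta''\ge2\theta .
\end{equation}
Let $t$ be the distance to the boundary in a convex bundle. For small $\tau>0$ the {\it collar function} $\rho=\theta(1-t/\tau)$ is smooth and convex, equals 1 on the boundary, and has positive definite Hessian where it is positive. Also $|d\rho|\ge1/(2\tau)$ where $\rho\ge1/4$. For closed fibers we put $\rho=0$.

By attaching a collar and extending the metrics, we can place a convex bundle $E$ in the interior of a slightly larger convex bundle $E^+$. On that interior, multiply the metric by $e^{2F}$. Here $F$ is a convex nonincreasing function of the distance $t$ to $\p E^+$, equal to $0$ on $E$ and to $-\log t$ plus a constant for small $t$. The new metrics are complete and, by (\ref{conf}), negatively curved. Their curvatures tend uniformly to a negative constant at infinity. Thus {\it the universal cover of each fiber of $E$ is a convex subset of a Hadamard manifold whose curvature is pinched between two negative constants independent of $b$.}

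\head{Lemma 1.1.} {\it Let $E'$ be a convex subbundle of codimension zero in the interior of a convex bundle $E$. If the inclusion is a homotopy equivalence on each fiber, then $E'\sim E$.}

\head{Proof.} Let $W'\subset W$ be corresponding fibers. The preimage of $W'$ in the universal cover of $W$ is connected and locally convex, hence convex. So the distance $d$ to $W'$ is smooth outside $W'$, and its Hessian is positive definite on its level sets. Therefore $\theta(1+d/\tau)$ extends a collar function of $E'$ to a convex function $\rho'$ on $E$, with positive definite Hessian where $\rho'>0$ and with $E'=\{\rho'\le1\}$.

Let $\rho$ be a collar function of $E$. The functions $(1-s)\rho+s\rho'$, $0\le s\le1$, are convex and take values less than 1, so 1 is a regular value. Their Hessians are positive definite at level 1. Their sublevel sets at this level give the equivalence. \done

\subs{B. Thickenings.}

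Negatively curved metrics on vector bundles over closed negatively curved manifolds were constructed by Anderson \cite{A2}. We need only a local version, together with uniqueness.

\head{Lemma 1.2.} {\it A $\xi$-thickening of $E$ exists, and any two are equivalent.}

\head{Proof.} Give $\pi:\xi\to E$ a Euclidean structure and let $r$ be the norm. Call a metric near the zero section {\it normal} if it is negatively curved, the zero section is a totally geodesic isometric copy of $E$, and $\nabla r=\p_r$. Every thickening gives a normal metric through its normal exponential map.

\head{Claim.} {\it Let $\rho$ be a collar function of $E$. For a compact family of normal metrics and all large $\Lambda$, the domain $\{2\rho\pi+\Lambda r^2\le1\}$ has strictly convex boundary for each metric of the family.}\medskip

By Riccati comparison, $\Hess r\ge\sqrt\kappa\tanh(\sqrt\kappa\,r)$ on $\ker dr$. Hence $\Hess r^2\ge cr^2g$ for small $r$. Along the zero section, $\Hess r^2$ is twice the squared norm of the normal component, and $\Hess(\rho\pi)=\pi^*\Hess\rho$. It follows that $\Hess(\rho\pi)\ge-Crg$, and that $\Hess(2\rho\pi+r^2)$ is positive definite where $\rho\pi\ge1/4$ and $r$ is small. On the boundary of the domain, $r\le\Lambda^{-1/2}$, and either $\rho\pi\ge1/4$ or $\Lambda r^2\ge1/2$. In both cases $\Hess(2\rho\pi+\Lambda r^2)$ is positive definite for large $\Lambda$. The Claim follows.

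For existence, extend $\xi$ over $E^+$, choose a metric connection, and take the connection metric on the total space. The zero section is totally geodesic. At its points $\tr_\sigma\Hess r^2\ge0$, with equality only if $\sigma$ is tangent to the zero section, and then $K(\sigma)<0$. By (\ref{conf}) and compactness, multiplying by $e^{2\lambda r^2}$ with $\lambda$ large makes the curvature negative near the zero section. It does not change the 1-jet of the metric there. Pass to normal exponential coordinates and apply the Claim to $E^+$, with a collar function that vanishes on $E$. We get a thickening of $E$ with the prescribed normal connection.

For uniqueness, identify the normal bundles of two thickenings isometrically with $\xi$. The construction just given works over $B\times[0,1]$ for a path of connections. So it is enough to compare thickenings with the same normal connection. Their normal metrics have the same 1-jet along the zero section. For a fixed 1-jet, the curvature tensor is an affine function of the second derivatives of the metric. Hence all convex combinations of the two metrics are normal near the zero section. The Claim provides a domain that is convex for all of them, and Lemma 1.1 finishes the proof. \done

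Applying existence over $B\times[0,1]$, we see that $E\sim E'$ implies $E(\xi)\sim E'(\xi)$. Uniqueness gives
\begin{equation}\label{assoc}
E(\xi)(\xi')\sim E(\xi\oplus\xi').
\end{equation}
In these statements vector bundles are transported along the evident homotopy equivalences.

\subs{C. Collapsed Disc Bundles.}

Let $(E,g)$ be a convex bundle with collar function $\rho$, and let $\pi:\xi\to E$ be a Euclidean vector bundle of rank at least 2. Put
$$\varphi(v)=|v|^2,\qquad\Theta=2\rho\pi+\varphi,\qquad Z'=\{\Theta\le1\}.$$
Suppose that near $Z'$ we are given a complement $H$ to $V=\ker d\pi$ and a metric $h$ on $V$. Assume that on each fiber of $\pi$ the metric $h$ is negatively curved and the $h$-Hessian of $\varphi$ is positive definite. Let $g_\delta$ be the metric that equals $\pi^*g$ on $H$, equals $\delta^2h$ on $V$, and makes $H$ and $V$ orthogonal.

\head{Lemma 1.3.} {\it If $\eta>0$ is small enough, and $\delta>0$ is small enough in terms of $\eta$, then $(Z',e^{2\eta\varphi}g_\delta)$ is a convex bundle equivalent to $E(\xi)$.}

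\head{Proof.} Let $X_i$ be the horizontal lifts of a local $g$-orthonormal frame, and $V_a$ a local $h$-orthonormal frame of $V$. All brackets involving some $V_a$ are vertical. Apply Koszul's formula in the $g_\delta$-orthonormal frame $\{X_i,V_a/\delta\}$. A connection coefficient with no vertical index is a connection coefficient of $g$. One with $j\ge1$ vertical indices is $\delta^{2-j}$ times a function independent of $\delta$. This gives the two usual properties of the canonical variation (compare \cite[Chapter 9]{Be}).

\begin{enumerate}
\item[(a)] A curvature component with $j$ vertical indices is $R^g+O(\delta^2)$ for $j=0$, is $O(\delta^{2-j})$ for $j=1,2,3$, and is $\delta^{-2}R^h+O(1)$ for $j=4$.
\item[(b)] As $\delta\to0$, the Levi-Civita connections converge to a connection for which $\pi$ is affine, and which restricts on the fibers of $\pi$ to the connection of $h$.
\end{enumerate}

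{\it Curvature.} Take an adapted basis $(u_j,v_j)\in H\oplus V$ of a plane $\sigma$, and put $w=|v_1|^2+|v_2|^2$, with norms taken in $g_\delta$. Write the unit bivector of $\sigma$ as $\omega_0+\omega_1+\omega_2$, where $\omega_j$ has $j$ vertical factors. Then $\omega_0$ and $\omega_2$ are decomposable, $|\omega_0|^2\ge1-w$, $|\omega_1|^2\le w$ and $|\omega_2|\le w$. By (a), for small $\delta$,
$$K(\sigma)\le-\kappa|\omega_0|^2-\kappa\delta^{-2}|\omega_2|^2+C\big(\delta+w+\delta^{-1}|\omega_1||\omega_2|\big)\le-\frac\kappa2+Cw.$$
By (b), $\Hess\varphi(e,e)\ge c\,h(v,v)-C|u|^2$ for $e=(u,v)$ and small $\delta$. Hence
$$K(\sigma)-\eta\tr_\sigma\Hess\varphi\le-\frac\kappa2+C\eta+(C-c\eta\delta^{-2})w.$$
This is negative for $\eta,\delta$ as in the statement. By (\ref{conf}) the curvature is negative.

{\it Boundary.} We have $\langle\nabla\varphi,\nabla\Theta\rangle\ge\delta^{-2}\big|d\varphi|_V\big|_h^2-C$. Consider the points of $\p Z'$ on the zero section. There the limit of $\Hess\Theta$ is $2\pi^*\Hess\rho+\Hess\varphi$. This form is positive definite, because $\Hess\rho$ is, while $\Hess\varphi$ is semidefinite and positive on $V$. So on a fixed neighborhood $O$ of these points, $\Hess\Theta\ge c\,g_\delta$ for all small $\delta$. Thus (\ref{bdry}) holds on $O\cap\p Z'$ once $\eta$ is small.

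On $\p Z'\setminus O$ the norm $\big|d\varphi|_V\big|_h$ is bounded away from zero, and $\Hess\Theta\ge-Cg_\delta$ by (b). So (\ref{bdry}) holds there once $\delta$ is small.

Finally, join $H$ linearly to a complement $H'$ of $V$ that is tangent to the zero section. The estimates are uniform along this path. For $H'$ the zero section is horizontal, hence totally geodesic and isometric to $E$. The factor $e^{2\eta\varphi}$ preserves these properties. So for $H'$ we have a $\xi$-thickening of $\{\rho\le1/4\}$, and $\{\rho\le1/4\}\sim E$ by Lemma 1.1. \done

\subs{D. Pairs of Half-Spaces.}

From now on $(E_0,g_0)$ and $(E_1,g_1)$ are convex bundles, and $f:E_0\to E_1$ is a fiber homotopy equivalence with inverse $f'$. We may assume that both maps are smooth and have images in the interiors.

Over $b\in B$, let $Y_0,Y_1$ be the universal covers of the fibers. Through $f$, one group $\Gamma$ acts on both. Using a fixed fiber homotopy $f'f\simeq\mathrm{id}$, lift $f,f'$ to equivariant maps, denoted by the same letters. By compactness of $B$ they are mutually quasi-inverse quasi-isometries with uniform constants.

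The manifolds $(Y_0\times Y_1)/\Gamma$ form a bundle $N$ over $B$. A point of $N$ is a point $(x,y)$ of $E_0\times_BE_1$ together with a homotopy class of paths in the fiber from $f(x)$ to $y$. On $N$ define
$$D(x,y)=d_1(fx,y),\qquad D'(x,y)=d_0(x,f'y),\qquad N_R=\{D\le R\},$$
with distances measured in the universal covers. Each $N_R$ is compact, and $D+1$ and $D'+1$ are uniformly comparable.

We use the following theorem of Bowditch \cite[Proposition 2.5.4]{Bo}, which builds on Anderson \cite{A1}. For the other standard facts on hyperbolic spaces see \cite[III.H]{BH}.

\head{Fact.} {\it In a Hadamard manifold of pinched negative curvature, the closed convex hull of a $\lambda$-quasiconvex set lies in a neighborhood of that set whose radius depends only on $\lambda$ and the pinching constants.}

\head{Lemma 1.4.} {\it For each $b$ there is a $\Gamma$-invariant family of pairs of nonempty closed convex sets $A_v\subset Y_0$, $A'_v\subset Y_1$, whose distance functions $\alpha_v(x)=d_0(x,A_v)$ and $\alpha'_v(y)=d_1(y,A'_v)$ have the following properties.
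\begin{enumerate}
\item[(i)] The sets $\{\alpha_v\alpha'_v>0\}$ form a locally finite family. A point $(x,y)$ lies in at most $C(D+1)$ of them, and for these indices $\alpha_v(x),\alpha'_v(y)\le C(D+1)$.
\item[(ii)] At each $(x,y)$, at least $D/C-C$ indices satisfy $\alpha_v(x),\alpha'_v(y)\ge D/C-C$.
\end{enumerate}}

\head{Proof.} Write $d=d_0$. Choose $\delta_0>0$, independent of $b$, such that in $Y_0$
$$d(x,p)+d(z,q)\le\max\{d(x,q)+d(z,p),\ d(x,z)+d(p,q)\}+2\delta_0 .$$
Fix a $\Gamma$-orbit in $Y_0$. It is $\Delta$-dense, and it has boundedly many points in each ball of given radius, uniformly in $b$. The indices are the ordered pairs $v=(p,q)$ of orbit points with $d(p,q)\le\lambda=3\delta_0+1+4\Delta$. Put $h_v(z)=d(z,p)-d(z,q)$. The inequality above shows that
\begin{equation}\label{four}
h_v(x)-h_v(z)>2\delta_0\quad\Longrightarrow\quad d(x,p)+d(p,z)\le d(x,z)+2\lambda+2\delta_0 .
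\end{equation}

The sets $P_v=\{h_v\le\delta_0\}$ and $Q_v=\{h_v\ge-\delta_0\}$ are star-shaped about $p$ and $q$ respectively, so they are uniformly quasiconvex. By the Morse lemma, so is $f(Q_v)$. Let $A_v$ be the closed convex hull of $P_v$, and $A'_v$ that of $f(Q_v)\cup(f')^{-1}(Q_v)$. The latter union is at bounded Hausdorff distance from $f(Q_v)$. By the Fact and part A, the sets $A_v$ and $A'_v$ lie within distance $C$ of $P_v$ and $f(Q_v)$ respectively.

Given $(x,y)$, put $x'=f'y$, so that $d(x,x')=D'$. If $\alpha_v(x)\alpha'_v(y)>0$, then $x\notin P_v$ and $x'\notin Q_v$. By (\ref{four}), $p$ lies within distance $C$ of the segment $[x,x']$. This gives local finiteness and the bound on the number of indices. Since $\alpha_v(x)\le d(x,p)$ and $\alpha'_v(y)\le d_1(y,fq)$, we obtain (i).

For (ii), take a subsegment $[q',p']$ of length $3\delta_0+1+2\Delta$ in the middle third of $[x,x']$, with $q'$ nearer to $x$. Choose orbit points $p,q$ within $\Delta$ of $p',q'$. Then $v=(p,q)$ is an index, $h_v(x)>3\delta_0$, and $h_v(x')<-3\delta_0$. Apply (\ref{four}) to $(x,z)$ for $z\in P_v$, and to $(z,x')$ for $z\in Q_v$. We get
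$$d(x,P_v)\ge D'/3-C,\qquad d(x',Q_v)\ge D'/3-C.$$
Hence $\alpha_v(x),\alpha'_v(y)\ge D/C-C$. Choices of $p'$ more than $2\Delta$ apart give different indices, and (ii) follows. \done

\subs{E. An Almost Convex Function.}

We write tangent vectors to the fibers of $N$ as $e=(e_0,e_1)$, and let $|e_i|$ be the $g_i$-norm. Hessians on $N$ are taken with the product connection. Fix $L\ge1$ with the following two properties:
\begin{itemize}
\item the graph of $f'$ lies in $N_L$;
\item if $r\ge1$ and $(x,y)\in N_r$, then $D'(x,y)\le Lr$ and the segment $[f'y,x]\times\{y\}$ lies in $N_{Lr}$.
\end{itemize}

\head{Proposition 1.5.} {\it For every $\eps>0$ there are $r>L$ and a smooth function $U\ge0$ on $N_{Lr}$ such that:
\begin{enumerate}
\item[(i)] $\Hess U(e,e)\ge-\eps\min\{|e_0|^2,|e_1|^2\}$, with strict inequality if $U>0$ and $e\neq0$;
\item[(ii)] $U=0$ on $N_L$;
\item[(iii)] $U>4Lr$ where $D\ge r$.
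\end{enumerate}}

Note that (i) makes $U$ convex in each variable separately.

\head{Proof.} First fix $b$. Using Lemma 1.4, define the $\Gamma$-invariant function
$$u(x,y)=\sum_v\theta(\alpha_v(x))\,\theta(\alpha'_v(y)).$$
The squared distance to a convex set is convex and locally semiconcave, hence locally $C^{1,1}$. Since $\theta(\sqrt s)$ is smooth on $[0,\infty)$, the function $u$ is locally $C^{1,1}$. The Hessian inequalities for $u$ and its terms are meant almost everywhere. By Lemma 1.4 there are constants $C_1\ge1$ and $c_1>0$ such that, for all large $r$,
\begin{equation}\label{size}
u<C_1\ \text{ on }N_L,\qquad u>c_1r^5\ \text{ where }D\ge r.
\end{equation}

Consider one term $aa'$, with $a=\theta(\alpha_v)$ and $a'=\theta(\alpha'_v)$. Its Hessian vanishes where the term does. Where $\alpha_v>0$, comparison gives
$$\Hess\alpha_v\ge\sqrt\kappa\tanh(\sqrt\kappa\,\alpha_v)\,(g_0-d\alpha_v^2).$$
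(A local lower barrier is the distance to the exponential image of a supporting hyperplane at the nearest point of $A_v$.) At points of $N_{Lr}$ with $aa'>0$ we have $\alpha_v,\alpha'_v\le Cr$. So by (\ref{theta}) there is $m=m(r)>0$ such that, at these points,
$$\Hess a\ge m\,a\,g_0+\frac{da^2}{4a},\qquad\frac{da^2}{a}\le12\,g_0,$$
and likewise for $a'$. Put $X=\sqrt{a'/a}\;da(e_0)$, $X'=\sqrt{a/a'}\;da'(e_1)$ and $|e|^2=|e_0|^2+|e_1|^2$. Then
$$\Hess(aa')(e,e)-m\,aa'|e|^2\ \ge\ \frac{X^2}4+2XX'+\frac{X'^2}4\ \ge\ -4X^2\ \ge\ -48\,a'|e_0|^2 .$$
By symmetry the left side is also at least $-48\,a|e_1|^2$. At a point of $N_{Lr}$ at most $Cr$ terms are nonzero, and for them $a,a'\le Cr^2$. Summing each of the two estimates, we get
$$\Hess u(e,e)\ge m\,u\,|e|^2-C_2r^3\min\{|e_0|^2,|e_1|^2\}\qquad\text{on }N_{Lr}.$$
The constants $c_1,C_1,C_2$ depend on neither $r$ nor $b$, and $m$ does not depend on $b$.

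Now mollify $u$ in finitely many charts, with one-sided kernels at the boundary, and combine the results by a partition of unity. The approximations converge to $u$ in $C^1$ and satisfy the last inequality with errors tending to zero. So we obtain a smooth function, again called $u$, which satisfies (\ref{size}) and
\begin{equation}\label{smooth}
\Hess u(e,e)>m(u-1)|e|^2-C_2r^3\min\{|e_0|^2,|e_1|^2\}\qquad(e\ne0)
\end{equation}
on the fiber of $N_{Lr}$ over $b$. These inequalities are strict. Hence, in a local trivialization of $N$, the same function satisfies them over a neighborhood of $b$. They are also preserved by convex combinations. A partition of unity on $B$ therefore gives a smooth $u$ satisfying (\ref{size}) and (\ref{smooth}) on all of $N_{Lr}$.

Let $\chi$ be a smooth convex function that vanishes exactly on $(-\infty,C_1]$, with $0\le\chi'\le1$ and $\chi(s)\ge s-C_1-1$. Put
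$$U=\frac{\eps}{C_2r^3}\,\chi(u).$$
Since $\Hess\chi(u)\ge\chi'(u)\Hess u$, property (i) follows from (\ref{smooth}). Property (ii) follows from (\ref{size}). Where $D\ge r$ we have $U\ge\eps(c_1r^5-C_1-1)/(C_2r^3)$, which exceeds $4Lr$ if $r$ was chosen large. \done

\sect{Section 2. Proof of the Main Theorem.}

We keep the notation of parts D and E. The Main Theorem will follow from this symmetric statement.

\head{Theorem 2.1.} {\it There is an equivalence $E_0(f^*TE_1)\sim E_1((f')^*TE_0)$ in the fiber homotopy class of $f$.}

\head{Proof.} We construct one smooth bundle $Z\subset N$ and a path of convex metrics on it whose ends are equivalent to the two thickenings.

\head{Step 1. The bundle $Z$.} Apply Proposition 1.5 with $\eps=\min\{1,\kappa/4\}$, and put
$$\ell=4Lr,\qquad\varphi_0=D^2/2,\qquad\varphi_1=(D')^2/2.$$
The functions $\varphi_i$ are smooth. The Hessian of $\varphi_0$ in $y$ is at least $g_1$, and that of $\varphi_1$ in $x$ is at least $g_0$. Write $\nabla_x,\nabla_y$ for the partial gradients with respect to $g_0,g_1$.

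Choose collar functions $\rho_0,\rho_1$ of $E_0,E_1$ with $\tau$ so small that $\rho_1f=0$, $\rho_0f'=0$, and
\begin{equation}\label{steep}
\langle\eta\nabla_x\varphi_0+2\ell\nabla\rho_0,\ \nabla_xU+2\ell\nabla\rho_0\rangle>1\quad\text{on }N_r\cap\{\rho_0\ge1/4\}
\end{equation}
for all $\eta\in[0,1]$. We also require the same inequality with the two factors interchanged. This is possible because $|d\rho_i|\ge1/(2\tau)$ where $\rho_i\ge1/4$. Define
$$\Psi=U+2\ell\rho_0(x)+2\ell\rho_1(y),\qquad Z=\{(x,y)\in N_r:\ \Psi(x,y)\le\ell\}.$$
The set $Z$ is compact and misses both $\{D=r\}$ and the boundary of $N$. Since the $\rho_i$ are convex,
\begin{equation}\label{hess}
\Hess\Psi(e,e)\ge-\eps\min\{|e_0|^2,|e_1|^2\}.
\end{equation}

For $(x,y)\in Z$, the function $\Psi$ is convex on the segments $\{x\}\times[fx,y]$ and $[f'y,x]\times\{y\}$. When these are parametrized by $[0,1]$, their terminal velocities are $\nabla_y\varphi_0$ and $\nabla_x\varphi_1$. The initial values of $\Psi$ are $2\ell\rho_0(x)$ and $2\ell\rho_1(y)$. Hence
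\begin{equation}\label{radial}
\langle\nabla_y\varphi_0,\nabla_y\Psi\rangle\ge U+2\ell\rho_1,\qquad\langle\nabla_x\varphi_1,\nabla_x\Psi\rangle\ge U+2\ell\rho_0 .
\end{equation}
Where $\Psi=\ell$, the right sides add up to at least $4Lr$, and both velocities have norm at most $Lr$. So $|\nabla_x\Psi|+|\nabla_y\Psi|\ge4$ there, and
\begin{equation}\label{grad}
|\nabla_x\Psi|^2+|\nabla_y\Psi|^2>\eps\qquad\text{on }\p Z.
\end{equation}
In particular $Z$ is a smooth bundle over $B$.

The slice of $Z$ over $x$ is a convex set containing $fx$ if $\rho_0(x)\le1/2$, and is empty otherwise. So the projection $Z\to E_0$ is a fiber homotopy equivalence. Its composition with $f$ is homotopic, along geodesics, to the projection $Z\to E_1$.

For positive weights $s=(s_0,s_1)$ let $g^s=s_0g_0+s_1g_1$. All these metrics have the product connection. For a function $F$ put
$$\mathcal K_{s,F}(\sigma)=K(\sigma)-\tr_\sigma\Hess F,\qquad
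\mathcal Q_{s,F}(e)=\Hess\Psi(e,e)+g^s(\nabla F,\nabla\Psi)\,g^s(e,e).$$
Here curvature, trace and gradients refer to $g^s$, $\sigma$ is a plane tangent to $Z$, and $e\ne0$ is tangent to $\p Z$. By (\ref{conf}) and (\ref{bdry}), these quantities control the curvature and the boundary of $(Z,e^{2F}g^s)$. Both are affine in $F$. Call a plane {\it mixed} if it is spanned by one vector from each factor.

\head{Step 2. Changing the weights.} {\it For all $s$ we have $\mathcal K_{s,\Psi}\le0$ and $\mathcal Q_{s,\Psi}>0$. Moreover $\mathcal K_{s,\Psi}(\sigma)=0$ only if $\sigma$ is a mixed plane at a point where $\Psi=0$.}\medskip

Let $(u_1,v_1),(u_2,v_2)$ be an adapted $g^s$-orthonormal basis of $\sigma$, and put
$$S=s_0|u_1|^2|u_2|^2+s_1|v_1|^2|v_2|^2.$$
Then $K(\sigma)\le-\kappa S$. Since $s_0|u_2|^2+s_1|v_2|^2=1$, the number $S$ is a convex combination of $|u_1|^2$ and $|v_1|^2$. Thus $\min\{|u_1|^2,|v_1|^2\}\le S$, and likewise for the second basis vector. By (\ref{hess}),
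$$\mathcal K_{s,\Psi}(\sigma)\le-(\kappa-2\eps)S\le0.$$
Equality forces $S=0$, which means that $\sigma$ is mixed. For a mixed plane, each of $U,\rho_0,\rho_1$ contributes a nonnegative amount to $\tr_\sigma\Hess\Psi$, and a positive amount wherever that function is positive. So equality also forces $\Psi=0$.

Next,
$$g^s(\nabla\Psi,\nabla\Psi)\,g^s(e,e)=\Big(\frac{|\nabla_x\Psi|^2}{s_0}+\frac{|\nabla_y\Psi|^2}{s_1}\Big)\big(s_0|e_0|^2+s_1|e_1|^2\big).$$
On $\p Z$ this is positive, and it is at least $(|\nabla_x\Psi|^2+|\nabla_y\Psi|^2)\min\{|e_0|^2,|e_1|^2\}$. By (\ref{hess}) and (\ref{grad}), $\mathcal Q_{s,\Psi}>0$.

\head{Step 3. The two ends.} {\it Let $F_0=\eta\varphi_0+2\ell\rho_0$ and $s=(1,\delta^2)$. If $\eta$ is small, and $\delta$ is small in terms of $\eta$, then $\mathcal K_{s,F_0}<0$, $\mathcal Q_{s,F_0}>0$, and $(Z,e^{2F_0}g^s)\sim E_0(f^*TE_1)$.}\medskip

On $Z$ we have $\Hess\varphi_0(e,e)\ge\frac12|e_1|^2-C|e_0|^2$. For a basis as in Step 2, put $w=\delta^2(|v_1|^2+|v_2|^2)$. Then $|u_1|^2|u_2|^2\ge1-w$, so
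$$\mathcal K_{s,F_0}(\sigma)\le-\kappa(1-w)+2C\eta-\frac{\eta w}{2\delta^2}.$$
This is negative if $2C\eta<\kappa$ and $2\kappa\delta^2<\eta$.

By (\ref{hess}), to prove $\mathcal Q_{s,F_0}>0$ it is enough to show that on $\p Z$
$$g^s(\nabla F_0,\nabla\Psi)=\langle\nabla_xF_0,\nabla_x\Psi\rangle+\eta\delta^{-2}\langle\nabla_y\varphi_0,\nabla_y\Psi\rangle>1.$$
The second term is nonnegative by (\ref{radial}). Where $\rho_0\ge1/4$, the first term exceeds 1 by (\ref{steep}). Elsewhere on $\p Z$ we have $U+2\ell\rho_1\ge\ell/2$. There the second term is at least $\eta\ell/(2\delta^2)$ and the first is bounded, so the inequality holds for small $\delta$. Thus $(Z,e^{2F_0}g^s)$ is a convex bundle.

To identify it, write
$$e^{2F_0}g^s=e^{2\eta\varphi_0}(\hat g+\delta^2h),\qquad\hat g=e^{4\ell\rho_0}g_0,\qquad h=e^{4\ell\rho_0}g_1.$$
Let $\hat E=(\{\rho_0\le1/4\},\hat g)$. By (\ref{conf}) and (\ref{bdry}), all the metrics $e^{4t\ell\rho_0}g_0$, $0\le t\le1$, are convex on this domain. With Lemma 1.1 this gives $\hat E\sim E_0$.

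Over $\hat E$ the graph of $f$ lies in the interior of $Z$. So for a large $\Lambda$, independent of $\eta$ and $\delta$, the maps $\exp_{fx}$ identify a disc bundle in $f^*TE_1|_{\hat E}$ with the subset $\{\rho_0\le1/4,\ \Lambda\varphi_0\le1\}$ of that interior. After rescaling the Euclidean structure, $\Lambda\varphi_0$ is the squared norm. On each disc $h$ is a constant multiple of $g_1$.

We are now in the situation of Lemma 1.3, with $H$ tangent to the first factor and with $\eta/\Lambda$ in place of $\eta$. That lemma gives a convex subbundle $Z'$ in the interior of $Z$ with $Z'\sim\hat E(f^*TE_1)$. The inclusion $Z'\subset Z$ is a homotopy equivalence on fibers, as one sees by projecting to $E_0$. By Lemma 1.1,
$$(Z,e^{2F_0}g^s)\sim Z'\sim E_0(f^*TE_1).$$

The same argument applies with the factors interchanged. For $F_1=\eta\varphi_1+2\ell\rho_1$ and $s=(\delta^2,1)$, it gives the same strict inequalities and a convex bundle equivalent to $E_1((f')^*TE_0)$. We fix $\eta$ and $\delta$ that work for both ends.

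\head{Step 4. Removing the flat planes.} Define a path $(F(t),s(t))$, $0\le t\le3$, in three linear pieces:
\begin{itemize}
\item on $[0,1]$, keep $s=(1,\delta^2)$ and move $F$ from $F_0$ to $\Psi$;
\item on $[1,2]$, keep $F=\Psi$ and move $s$ to $(\delta^2,1)$;
\item on $[2,3]$, keep $s=(\delta^2,1)$ and move $F$ from $\Psi$ to $F_1$.
\end{itemize}
Since $\mathcal K$ and $\mathcal Q$ are affine in $F$, Steps 2 and 3 show that each metric $e^{2F(t)}g^{s(t)}$ is nonpositively curved with strictly convex boundary. A plane can have zero curvature only if $1\le t\le2$, the plane is mixed, and $\Psi=0$ at its base point.

Let $\beta:[0,3]\to[0,1]$ be continuous, equal to 1 on $[1,2]$ and to 0 at the endpoints. Consider
$$G_{t,\mu}=e^{2F(t)}\Big(s_0(t)\,e^{2\mu\beta(t)\varphi_0}g_0+s_1(t)\,e^{2\mu\beta(t)\varphi_1}g_1\Big).$$
Let $\sigma$ be a plane of zero curvature for $G_{t,0}$. Its base point is an interior minimum of $\Psi$. So $d\Psi=0$ there, and $\Hess\Psi$ is semidefinite and independent of the metric. Its trace on $\sigma$ is zero, so it vanishes on $\sigma$. By (\ref{conf}), the factor $e^{2\Psi}$ has no effect on the curvature of $\sigma$, for any $\mu$.

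The plane $\sigma$ is tangent to a product of two geodesics, with arclength coordinates $p$ for $g_0$ and $q$ for $g_1$. This surface is totally geodesic for $g^s$. For the metric in parentheses, its second fundamental form is $O(\mu)$, and its induced metric is $s_0e^{2\mu\varphi_0}dp^2+s_1e^{2\mu\varphi_1}dq^2$. By the Gauss equation,
$$\frac{d}{d\mu}\Big|_{\mu=0}K_{G_{t,\mu}}(\sigma)=-\frac1{s_1}\frac{\p^2\varphi_0}{\p q^2}-\frac1{s_0}\frac{\p^2\varphi_1}{\p p^2}<0.$$

The space of all pairs $(t,\sigma)$, over all $b\in B$, is compact. On a neighborhood of the pairs of zero curvature, the curvature starts nonpositive and strictly decreases for small $\mu$. Outside that neighborhood it starts bounded away from zero. So for small $\mu>0$ all the metrics $G_{t,\mu}$ are negatively curved. Strict convexity of the boundary is an open condition, and the metrics at $t=0,3$ have not changed. This path and Step 3 give the required equivalence. By Step 1 it lies in the fiber homotopy class of $f$. \done

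\head{Proof of the Main Theorem.} Apply Theorem 2.1 with $E_1=E$, and thicken both sides by $\nu$. By (\ref{assoc}),
$$E\times\D^k\ \sim\ E\big((f')^*(TE_0\oplus\nu)\big)\ \sim\ E_0(f^*TE\oplus\nu).$$
This is the second assertion. Together with (\ref{assoc}), it shows that the stable class of $f^*TE$ determines the stable equivalence class of $(E,f)$.

Conversely, an equivalence is in particular an isomorphism of smooth bundles, and multiplication by a disc adds a trivial summand to $TE$. So the assignment is well defined. It is onto, because the vertical tangent bundle of $E_0(\xi)$ restricts to $TE_0\oplus\xi$ on $E_0$. \done

\head{Proof of the Corollaries.} Corollaries 1 and 2 are special cases of the Main Theorem. The value $k=2n$ is allowed because the tangent bundle of an $n$-manifold has a complement of rank $n$ in a trivial bundle.

For Corollary 3, let $f:E_0\to E$ be a fiber homotopy equivalence of negatively curved bundles with closed fibers. By the Main Theorem, $E\times\D^k$ is isomorphic over $B$ to the disc bundle of $f^*TE\oplus\nu$.

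A unit vector at $x\in Y_0$ determines a geodesic ray. By the Morse lemma, the image of this ray under $f$ stays within a uniform distance of a unique ray from $fx$. As in \cite{FG}, this defines a bijection over $E_0$ from the unit sphere bundle of $TE_0$ to that of $f^*TE$. It is continuous, because the distance bound is uniform and distinct rays from one point diverge. By compactness it is a homeomorphism.

Extend this map radially to a norm-preserving homeomorphism $TE_0\to f^*TE$, and add the identity of $\nu$. The disc bundle of $f^*TE\oplus\nu$ is then homeomorphic over $E_0$ to that of $TE_0\oplus\nu$, which is $E_0\times\D^k$. Hence $E\times\D^k$ and $E_0\times\D^k$ are topologically isomorphic over $B$.

If $E$ is fiber homotopically trivial, take $E_0=B\times M$, where $M$ is one fiber with its metric, and take $k=2n$. Finally, every negatively curved bundle with closed fibers over a simply connected finite complex is fiber homotopically trivial \cite[Proposition 1.4]{FG}. \done

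\end{document}
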